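\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Interpolation of abstract Ces\`aro spaces without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Le\'snik and Maligranda that the Calder\'on--Lozanovski\u{\i} construction commutes with the Ces\`aro construction. The half-line, the unit interval and the sequence case are treated together, by means of an explicit averaging operator which recovers $f$ from the Ces\`aro mean of $|f|$. The main tools are Tonelli's theorem and Jensen's inequality. The same operator gives commutation with every interpolation functor, in particular with the real and complex methods.
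\end{abstract}

\maketitle

\section{Definitions and basic facts}

Throughout, $I$ is $(0,\infty)$ or $(0,1)$ with Lebesgue measure, or $\mathbb N$ with counting measure. We write $\int_x^y$ for the integral over $I\cap(x,y]$, so on $\mathbb N$ it means $\sum_{x<k\le y}$. We call $f$ \emph{locally integrable} if $\int_0^x|f|<\infty$ for all $x\in I$.

A \emph{Banach ideal space} $X$ on $I$ is a Banach space of a.e.\ finite measurable functions which contains a strictly positive function, and in which $|f|\le|g|$, $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. It is \emph{symmetric} if membership and norm depend only on the distribution of $|f|$. An equality of spaces includes equivalence of their norms.

The \emph{K\"othe dual} $X'$ is normed by $\|v\|_{X'}=\sup\{\int_I|uv|:\|u\|_X\le1\}$. The space $X$ has the \emph{Fatou property} if $0\le f_n\uparrow f$ and $\sup\|f_n\|_X<\infty$ imply $f\in X$ and $\|f_n\|_X\uparrow\|f\|_X$. In that case $X''=X$ isometrically \cite[Ch.~1]{BS88}. This classical fact will serve only to read hypothesis (iii) below.

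The \emph{Ces\`aro operator} and, on the two intervals, the \emph{Copson operator} are
$$
Cf(x)=\frac1x\int_0^xf(s)\,ds,\qquad C^*f(x)=\int_x^\infty\frac{f(s)}s\,ds .
$$
Their sum $S=C+C^*$ has kernel $1/\max(x,s)$. The \emph{abstract Ces\`aro space} is
$$
CX=\{f: C|f|\in X\},\qquad \|f\|_{CX}=\big\|C|f|\big\|_X .
$$
Its elements are locally integrable, and it is a Banach ideal space if $C$ is bounded on $X$. We put $Ces_p=CL^p$. The \emph{dilations} we need are $\sigma_\tau u(x)=u(x/\tau)$ on $(0,\infty)$, and $\sigma_3v=(v_1,v_1,v_1,v_2,v_2,v_2,\dots)$ on $\mathbb N$.

Our aim is a new proof of the following theorem of Le\'snik and Maligranda \cite[Theorem~3]{LM16}. The class $\mathcal U$ and the spaces $\varphi(X_0,X_1)$ are recalled in Section~3. Results of \cite{LM16} are numbered as in its arXiv version.

\begin{theoremA}
Let $X_0,X_1$ be Banach ideal spaces on $I$ with the Fatou property, on which $C$ is bounded. Assume that one of the following holds for both $X=X_0$ and $X=X_1$:
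\begin{itemize}
\item[(i)] $I=(0,\infty)$ and $\sigma_\tau$ is bounded on $X$, for a fixed $0<\tau<1$;
\item[(ii)] $I=(0,1)$, $X$ is symmetric and $C^*$ is bounded on $X$;
\item[(iii)] $I=\mathbb N$ and $\sigma_3$ is bounded on $X'$.
\end{itemize}
Then $\varphi(CX_0,CX_1)=C[\varphi(X_0,X_1)]$ for every $\varphi\in\mathcal U$.
\end{theoremA}

The difficulty lies in the embedding of the right side into the left. In \cite{LM16} it is obtained from Lozanovski\u{\i}'s duality theorem, an embedding of Tandori spaces, and the three descriptions of $(CX)'$ proved in \cite{LM15}. Two other approaches are available for symmetric spaces on the half-line. Masty{\l}o and Sinnamon \cite{MS06,MS17} study spaces defined by the level function $f^o$, which agree with $CX$ when $C$ is bounded, and construct operators taking $f$ to $f^o$ and back. Kiwerski and Tomaszewski \cite{KT24} work with a block form of $CX$, which they derive by duality. We use none of these results: the required decomposition of $f$ is written down by a formula.

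Several ideas do come from this earlier work. The use of two operators depending on $f$ follows \cite{MS06,MS17}, and an averaging operator followed by a multiplier occurs in \cite[Section~2]{MS17}. Our Lemma~\ref{L1} is a relative of the estimates of $C$ by $C^2$ in \cite{CR13,LM15}. On $(0,1)$, a fractional linear change of variable, the weight $1/(1-s)$ and a reflection argument going back to \cite{AM09} all appear in \cite[Section~4]{LM15}. The new ingredient is the operator \eqref{R}, which leads from $C|f|$ directly back to $f$.

Section~2 introduces this operator, and Section~3 completes the proof of Theorem~A. Section~4 deals with general interpolation functors. Section~5, which is not needed for the rest, discusses the remaining statements of \cite{LM16} on the complex method.

\section{Comparison of a function with its Ces\`aro mean}

We shall average over a window $(t,\psi(t)]$ to the right of $t$. Its end point $\psi(t)$ and the weight $w(t)=\psi(t)/(\psi(t)-t)$ are as follows, where $a>1$ is a parameter:
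$$
\begin{array}{c|ccc}
I & (0,\infty) & (0,1) & \mathbb N\\ \hline
\psi(t) & at & 2t/(1+t) & 3t\\
w(t) & a/(a-1) & 2/(1-t) & 3/2
\end{array}
$$
In each case $\psi$ maps $I$ into $I$, the window has measure $\psi(t)-t>0$, and both $\psi$ and $w$ are nondecreasing. Put
$$
Tu(x)=\frac1x\int_0^{\psi(x)}w(s)u(s)\,ds .
$$
For $u\ge0$ we have $Cu\le Tu$. So if $T$ is bounded on $X$, then $C$ is bounded on $X$ and all elements of $X$ are locally integrable.

Let $f$ be locally integrable and let $F(t)=\int_0^t|f|$. For locally integrable $u$ define
\begin{equation}\label{R}
R_fu(t)=\frac{f(t)}{\psi(t)-t}\int_t^{\psi(t)}\frac{u(s)}{C|f|(s)}\,ds\qquad\text{if }F(t)>0,
\end{equation}
and $R_fu(t)=0$ if $F(t)=0$. The integral converges, because $F(s)\ge F(t)>0$ on the window. The operator $R_f$ is linear, and it is positive if $f\ge0$.

\begin{lemma}\label{L1}
For locally integrable $f$ and $u$,
$$
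R_f(C|f|)=f\quad\text{a.e.}\qquad\text{and}\qquad C|R_fu|\le T|u| .
$$
In particular, $\|R_f\|_{X\to CX}\le\|T\|_{X\to X}$, whatever $f$ is.
\end{lemma}

\begin{proof}
Formula \eqref{R} makes sense for $u=C|f|$, which is bounded on each window, and then it averages the constant $1$. Since $f=0$ a.e.\ on the initial segment $\{F=0\}$, the identity follows.

If $t\le x$ and $t<s\le\psi(t)$, then $s\le\psi(x)$ and
$$
\frac{s}{\psi(t)-t}\le w(t)\le w(s).
$$
Now use $C|f|(s)=F(s)/s$ and Tonelli's theorem, integrating only over those $s$ for which $F(s)>0$:
$$
\int_0^x|R_fu(t)|\,dt
\le\int_0^{\psi(x)}\frac{w(s)|u(s)|}{F(s)}\Big(\int_0^s|f(t)|\,dt\Big)ds
\le\int_0^{\psi(x)}w(s)|u(s)|\,ds .
$$
Division by $x$ gives the inequality.
\end{proof}

The hypotheses of Theorem~A are needed only to make $T$ bounded. For use in Section~4 we add one more case:
\begin{itemize}
\item[(iv)] $I=(0,\infty)$ and $C^*$ is bounded on $X$.
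\end{itemize}
We take $a=1/\tau$ in case (i) and $a=2$ in case (iv).

\begin{lemma}\label{L2}
Let $C$ be bounded on a Banach ideal space $X$ satisfying one of {\rm (i)--(iv)}. In case {\rm (iii)} assume also the Fatou property. Then $T$ is bounded on $X$.
\end{lemma}

\begin{proof}
Let $0\le u\in X$.

(i) Here $Tu=\frac{a^2}{a-1}\,\sigma_\tau Cu$.

(ii) The kernel of $T$ is $2/(x(1-s))$ for $s\le\psi(x)$. For such $s$ we have $s\le2x$ and $1-s\ge(1-x)/2$, so
$$
M:=\max(x,s)\le2x,\qquad N:=\max(1-x,1-s)\le2(1-s).
$$
As $M+N\ge1$, it follows that
$$
\frac2{x(1-s)}\le\frac8{MN}\le\frac8M+\frac8N .
$$
Thus $Tu\le8(Su+USUu)$, where the reflection $Uu(x)=u(1-x)$ is an isometry of $X$.

(iii) Here $Tu(n)=\frac92\,Cu(3n)$. For $0\le v\in X'$ we have $v_n=(\sigma_3v)_{3n}$, so
$$
\sum_nv_n\,Cu(3n)\le\sum_k(\sigma_3v)_k\,Cu(k)\le\|\sigma_3v\|_{X'}\|Cu\|_X .
$$
Hence $T$ is bounded from $X$ to $X''=X$.

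(iv) For $s\le2x$ we have $2/x\le4/\max(x,s)$, so $Tu\le4Su$.
\end{proof}

\section{Calder\'on--Lozanovski\u{\i} construction}

Let $\mathcal U$ be the class of concave functions $\varphi:[0,\infty)^2\to[0,\infty)$ which are positively homogeneous of degree one. The \emph{Calder\'on--Lozanovski\u{\i} space} $\varphi(X_0,X_1)$ consists of the measurable $f$ such that $|f|\le\varphi(f_0,f_1)$ a.e.\ for some $0\le f_i\in X_i$. The norm of $f$ is the infimum of $\max_i\|f_i\|_{X_i}$ over all such pairs (see \cite{Ma89}).

For a positive measure $\mu$ and $0\le g_0,g_1\in L^1(\mu)$, Jensen's inequality reads
\begin{equation}\label{J}
\int\varphi(g_0,g_1)\,d\mu\le\varphi\Big(\int g_0\,d\mu,\int g_1\,d\mu\Big).
\end{equation}
Indeed, if both integrals on the right are positive, integrate a linear majorant of $\varphi$ which touches it at that point. If one of them vanishes, so does the corresponding $g_i$ almost everywhere, and equality holds by homogeneity.

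\begin{theorem}\label{T1}
Let $T$ be bounded on Banach ideal spaces $X_0,X_1$, and put $A=\max_i\|T\|_{X_i\to X_i}$. Then $\varphi(CX_0,CX_1)=C[\varphi(X_0,X_1)]$ for every $\varphi\in\mathcal U$, and
$$
\|f\|_{C[\varphi(X_0,X_1)]}\le\|f\|_{\varphi(CX_0,CX_1)}\le A\,\|f\|_{C[\varphi(X_0,X_1)]}.
$$
\end{theorem}

\begin{proof}
We may assume $f\ge0$. If $f\le\varphi(f_0,f_1)$ with $0\le f_i\in CX_i$, then \eqref{J} gives $Cf\le\varphi(Cf_0,Cf_1)$. Since $\|Cf_i\|_{X_i}=\|f_i\|_{CX_i}$, this proves the first inequality. (This half is argued as in \cite{LM16}.)

Conversely, let $Cf\le\varphi(g_0,g_1)$ with $0\le g_i\in X_i$. For each $t$, the number $R_fu(t)$ is the integral of $u$ against a positive measure. So Lemma~\ref{L1} and \eqref{J} give
$$
f=R_f(Cf)\le R_f\big(\varphi(g_0,g_1)\big)\le\varphi(R_fg_0,R_fg_1),
\qquad \|R_fg_i\|_{CX_i}\le A\|g_i\|_{X_i}.
$$
Taking the infimum over $g_0,g_1$ proves the second inequality.
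\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Lemma~\ref{L2} and Theorem~\ref{T1}.
\end{proof}

\begin{remark}
The Fatou property was not used in cases (i) and (ii). In case (ii), symmetry entered only through the boundedness of the reflection $U$.
\end{remark}

\section{Real and complex methods}

An \emph{exact interpolation functor} $\mathcal F$ assigns an intermediate space to each Banach couple, in such a way that a linear operator between two couples acts between the assigned spaces, with norm at most the larger of its two end point norms. If only boundedness is required, the same estimate holds for any two fixed couples up to a constant \cite[Theorem~2.4.2]{BL76}. Multiplications by bounded functions act on a couple of Banach ideal spaces, so $\mathcal F(X_0,X_1)$ is again such a space, after an equivalent renorming if $\mathcal F$ is not exact. Scalars may now be real or complex, as Lemma~\ref{L1} holds for both.

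\begin{theorem}\label{T2}
Let $X_0,X_1$ and $A$ be as in Theorem~\ref{T1}. Then
$$
\mathcal F(CX_0,CX_1)=C[\mathcal F(X_0,X_1)]
$$
for every interpolation functor $\mathcal F$. If $\mathcal F$ is exact, then
$$
\big\|C|f|\big\|_{\mathcal F(X_0,X_1)}\le\|f\|_{\mathcal F(CX_0,CX_1)}\le A\,\big\|C|f|\big\|_{\mathcal F(X_0,X_1)} .
$$
\end{theorem}

\begin{proof}
Every $f$ in either space is locally integrable. The linear operator $h\mapsto C(h\,\overline{\operatorname{sgn}f})$ maps $CX_i$ to $X_i$ with norm at most $1$, and it takes $f$ to $C|f|$. By Lemma~\ref{L1}, $R_f$ maps $X_i$ to $CX_i$ with norm at most $A$, and it takes $C|f|$ to $f$. Apply $\mathcal F$ to these two operators.
\end{proof}

\begin{corollary}
Let $X_0,X_1$ satisfy the assumptions of Lemma~\ref{L2}, with the same $\psi$. Then, for $0<\theta<1$ and every parameter $G$ of the $K$-method,
$$
[CX_0,CX_1]_\theta=C\big([X_0,X_1]_\theta\big),\qquad
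(CX_0,CX_1)^K_G=C\big[(X_0,X_1)^K_G\big].
$$
\end{corollary}

The first formula is \cite[Theorem~5(a)--(c)]{LM16}, now without order continuity. In case (iv), Theorem~\ref{T2} is \cite[Theorem~6]{LM16}, now without the homogeneity assumption on the functor. Case (ii) gives an analogue of that theorem on the unit interval, as asked for in \cite[Problem~4]{LM16}.

\section{Additional remarks}

We go through parts (d)--(f) of \cite[Theorem~5]{LM16}. The Calder\'on--Lozanovski\u{\i} construction for Tandori spaces already has a direct proof in \cite[Theorem~4]{LM16}, and we do not revisit it.

\begin{remark}
Part (d) says that $[L^1,CX]_\theta=C([L^1,X]_\theta)$ when $X$ is a symmetric space on $(0,\infty)$ with the Fatou property and $C$ is bounded on $X$. Take $a=2$. Letting $x\to\infty$ in the proof of Lemma~\ref{L1} gives $\|R_f\|_{L^1\to L^1}\le2$. As $R_f$ also maps $X$ to $CX$, the right side embeds into the left.

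For the converse write $C=\sum_{k\ge0}A_k$, where
$$
A_kh(x)=\frac1x\int_{2^{-k-1}x}^{2^{-k}x}h(s)\,ds .
$$
Then $\|A_k\|_{L^1\to L^1}=\ln2$ and $\|A_k\|_{CX\to X}\le2^{-k}\|\sigma_{2^k}\|_{X\to X}$. By Boyd's theorem \cite[Ch.~3, Theorem~5.15]{BS88}, boundedness of $C$ implies $\|\sigma_t\|_{X\to X}\le ct^\alpha$ for $t\ge1$, with some $\alpha<1$. So the norms of $A_k:[L^1,CX]_\theta\to[L^1,X]_\theta$ decay geometrically, and we may sum the series at $|f|$.
\end{remark}

\begin{remark}
Part (e), as printed in the arXiv version, states that $[L^1,Ces_\infty]_\theta=C([L^1,L^\infty]_\theta)$ on $(0,1)$. This cannot hold. Since $Ces_\infty\subset L^1$, the left side lies in $L^1$. The right side is $Ces_p$ with $p=1/(1-\theta)$, and it contains the nonintegrable function $1/(1-x)$.
\end{remark}

\begin{remark}
Part (f) concerns the \emph{Tandori spaces} $\widetilde X=\{f:\widetilde f\in X\}$ on an interval, where $\widetilde f(x)=\esssup_{t\ge x}|f(t)|$. Let $C$ be bounded on $X_0$ and $X_1$, and suppose that both spaces are symmetric or that $C^*$ is bounded on both. Then
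$$
\mathcal F(\widetilde{X_0},\widetilde{X_1})=[\mathcal F(X_0,X_1)]^\sim
$$
for every functor $\mathcal F$, by an argument which follows \cite{MS17}.

The function $C|u|$ has the nonincreasing majorants $S|u|$ and $Cu^*$, where $u^*$ is the nonincreasing rearrangement. Hence $C$ maps $X_i$ boundedly into $\widetilde{X_i}$. Since $|f|\le\widetilde f\le C\widetilde f$, the right side embeds into the left.

Conversely, let $0\le f\in\mathcal F(\widetilde{X_0},\widetilde{X_1})$. The map $h\mapsto\widetilde h$ is sublinear with values in the Dedekind complete lattice $X_0+X_1$. The Hahn--Banach--Kantorovich theorem \cite[Theorem~1.25]{AB06} extends $\lambda f\mapsto\lambda\widetilde f$ to a linear operator $L$ on $\widetilde{X_0}+\widetilde{X_1}$ with $|Lh|\le\widetilde h$. Apply $\mathcal F$ to $L$, or to its complexification.
\end{remark}

Some assumption on the couple is needed in Theorem~\ref{T2}: on $(0,1)$, the space $Ces_p$ with $1<p<\infty$ is not an interpolation space between $Ces_1$ and $Ces_\infty$ \cite{AM13}. This leads to a question.

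\medskip
{\bf Problem.} Characterize the couples $(X_0,X_1)$ for which the equality in Theorem~\ref{T2} holds for every interpolation functor.

\end{document}
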